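\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\bq}{\mathbf q}
\newcommand{\bT}{\mathbf T}
\newcommand{\sk}{\mathsf k}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Sharp uniform stability of the inverse Sturm-Liouville\\[0.2cm] problem on a graph with a cycle}
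\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We study the recovery of the potentials on a tree with a loop from several spectra and a sequence of signs. For a star with a loop and a matching parameter $a\ne\pm1$, Bondarenko proved local stability and left open the uniform stability on the loop. We settle this question for all real $a\ne0$. If $|a|\ne1$, then the reconstruction is Lipschitz on a ball of $L_2$ exactly when the radius is less than a number given by elliptic integrals. On all other balls, it is H\"older with the best exponent $1/2$. If $|a|=1$, then there is no uniform stability on balls of $L_2$, and the best exponent on balls of $W_2^r$ is $2r/(4r+3)$.

\section{Introduction}

Let the graph $G$ be formed by a finite tree with the root $v_0$ and by a loop $e_0$ attached at $v_0$. The tree has vertices $\{v_j\}_0^p$ and edges $\{e_j\}_1^p$, and $\{v_j\}_1^m$ are its boundary vertices other than the root, $1\le m\le p$. We identify $e_j$ with $[0,T_j]$ so that $x=0$ is the vertex $v_j$ and $x$ grows toward the root. After a change of scale, $T_0=1$. Let $I_j$ be the set of the indices of the tree edges that end at $v_j$. We deal with the equations
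\begin{equation}\label{eqv}
-y_j''+q_j(x)y_j=\la y_j,\quad x\in(0,T_j),\quad j=\overline{0,p},
\end{equation}
with real $q_j\in L_2(0,T_j)$, under the conditions $y_j(0)=0$, $j=\overline{1,m}$, and
\begin{gather}\label{mc1}
y_j(0)=y_i(T_i)\ \ (i\in I_j),\qquad y_j'(0)=\sum_{i\in I_j}y_i'(T_i),\qquad m<j\le p,\\ \label{mc2}
y_0(0)=ay_0(1)=y_i(T_i)\ \ (i\in I_0),\qquad y_0'(0)=a^{-1}y_0'(1)+\sum_{i\in I_0}y_i'(T_i).
\end{gather}
Here $a\in\mathbb R\setminus\{0\}$, and $a=1$ gives the Kirchhoff conditions at $v_0$. For $p=m$, the tree is a star, and this is the problem of \cite{Bond}. Our subject is the stability of recovering $\{q_j\}_0^p$ from $m+1$ spectra and a sequence of signs.

Uniqueness theorems and reconstruction procedures for such problems are due to Yurko \cite{Yur05,Yur08,Yur09}. The signs go back to the work of Stankevich \cite{Stan} on Hill's equation. On an interval, uniform stability was established by Savchuk and Shkalikov \cite{SS} and by Hryniv \cite{Hry}. For the periodic problem, Marchenko and Ostrovskii \cite{MO} obtained stability estimates in terms of other data, namely, the parameters of a conformal mapping.

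The closest work is the paper of Bondarenko \cite{Bond}. Its main theorem is a local Lipschitz estimate for $p=m$, $a\ne\pm1$, and potentials with zero means. A uniform estimate is proved there on the boundary edges, and the uniform stability on the loop is stated as an open question \cite[Section~7]{Bond}. The obstacle is that the uniform theorem of \cite{Bond-q} for the quasiperiodic problem needs a separation condition that may fail in a ball. Later, uniform Lipschitz stability was proved on trees by Bondarenko \cite{Bond-t} and on stars by Chitorkin and Bondarenko \cite{CB} and by Kuznetsova \cite{Kuz}. These graphs have no cycles.

We answer the question of \cite{Bond}, for an arbitrary tree, arbitrary means, and all $a\ne0$. The starting point is a two-sided estimate of the distance between potentials in terms of the spectral data. It shows that the only source of instability is the passage from $\cosh\tau_n$ to $\tau_n$ for a certain sequence $\{\tau_n\}$ associated with the loop. From this we obtain the exact order of the modulus of continuity, including its degeneration as $|a|\to1$, and the exact radius at which Lipschitz stability is lost. We do not study how the constants grow with the radius.

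We follow the three-step scheme of \cite{Yur08,Bond}, and cut off subtrees as in \cite{Yur05,Bond-t}. The estimate on a single edge rests on the idea of Simon \cite{Sim} that the Fourier transform of the Weyl function depends on the potential locally. On the loop, we use the coordinates and the isospectral deformations of P\"oschel and Trubowitz \cite{PT}. The critical potential turns out to be a Lam\'e potential. Elliptic extremals were found earlier by Paul and Sutherland \cite{PS} in the related problem of maximizing a spectral gap.

The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} collects the properties of the characteristic functions. Sections~\ref{sec:edge}--\ref{sec:loop} treat one edge, the passage through the vertices, and the loop. The stability estimates are proved in Section~\ref{sec:uni}, and their sharpness in Section~\ref{sec:sharp}. In Section~\ref{sec:rad}, we compute the critical radius. Section~\ref{sec:eig} transfers the results to eigenvalues.

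\smallskip

The following notation is used.
\begin{itemize}
\item $\la=\rho^2$, $\bT:=\sum_{j=0}^pT_j$, $\eta:=\bigl|\ln|a|\bigr|$. A dot denotes $d/d\la$.
\item $\|\cdot\|$ is the norm of $L_2$ or $l_2$. For $\bq=\{q_j\}_0^p$, we put $\|\bq\|:=\max_j\|q_j\|$ and $B_Q:=\{\bq\colon\|\bq\|\le Q\}$. All potentials are real.
\item A tilde marks objects of a second potential $\tilde\bq$, with the same $G$ and $a$, and $\hat f:=f-\tilde f$.
\item Numbers $Q>0$ and $A>1$ are fixed, and $A^{-1}\le|a|\le A$. Unless stated otherwise, the positive constants $c$, $C$, $\eps$ and those implied by $\asymp$ depend only on $G$, $Q$, $A$, and on the smoothness index $r$ where it occurs.
\item $PW(T)$ is the space of the Fourier transforms of functions from $L_2(-T,T)$. We write $f\in\mathcal E(T)$ if $f=P+F$, where $P$ is a finite linear combination of $e^{i\rho t}$, $|t|\le T$, and $F\in PW(T)$. This decomposition is unique, and
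$$
\|f\|_*:=\sup_{\mathbb R}|P|+\|F\|_{L_2(\mathbb R)}.
$$
\end{itemize}

\section{Main results}\label{sec:main}

Let $S_j(x,\la)$ and $C_j(x,\la)$ solve \eqref{eqv} with $S_j(0)=C_j'(0)=0$ and $S_j'(0)=C_j(0)=1$. We often omit the argument $\la$. Put $(\Pi_j,K_j):=(0,1)$ for $j=\overline{1,m}$. Moving toward the root, define $\vv_j:=\Pi_jC_j+K_jS_j$ for $j\ge1$ and, at the internal vertices,
$$
\Pi_j:=\prod_{i\in I_j}\vv_i(T_i),\qquad K_j:=\sum_{i\in I_j}\vv_i'(T_i)\prod_{l\in I_j\setminus\{i\}}\vv_l(T_l).
$$
Let $\Pi_j^k$, $K_j^k$ be obtained in the same way when the pair $(0,1)$ at $v_k$ is replaced by $(1,0)$, $k=\overline{1,m}$. Set
\begin{gather*}
h(\la):=S_0(1,\la),\qquad d(\la):=aC_0(1,\la)+a^{-1}S_0'(1,\la),\\
\Delta:=(d-2)\Pi_0+ahK_0,\qquad \Delta_k:=(d-2)\Pi_0^k+ahK_0^k.
\end{gather*}
The zeros of $\Delta$, with multiplicities, form the spectrum $\Lambda$ of the self-adjoint problem \eqref{eqv}--\eqref{mc2}. The zeros of $\Delta_k$ form the spectrum $\Lambda_k$ that arises when $y_k(0)=0$ is replaced by $y_k'(0)=0$ (see \cite{Yur08,Yur09,LP}). Let $\la_1<\la_2<\dots$ be the zeros of $h$, and let
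$$
\sigma_n:=\sign\bigl(aC_0(1,\la_n)-a^{-1}S_0'(1,\la_n)\bigr)\in\{-1,0,1\}.
$$

\begin{ip}\label{ip}
Recover $\bq$ from $\Delta$, $\{\Delta_k\}_1^m$, and $\{\sigma_n\}_1^\infty$.
\end{ip}

We measure the distance between the characteristic functions by
$$
\de:=\|\rho^{m+1}\hat\Delta(\rho^2)\|_*+\sum_{k=1}^m\|\rho^m\hat\Delta_k(\rho^2)\|_*.
$$
By Lemma~\ref{lem:norm}, this number is always finite. If $\int\hat q_j=0$ for all $j$, then the norms $\|\cdot\|_*$ here are the norms of $L_2(\mathbb R)$, so $\de$ is the distance used in \cite{Bond}.

Put $\tau_n:=\ln|aC_0(1,\la_n)|$ and $\epsilon_n:=(-1)^n\sign a$. Since $C_0(1,\la_n)S_0'(1,\la_n)=1$ and both factors have the sign $(-1)^n$, we get
\begin{equation}\label{tau}
d(\la_n)=2\epsilon_n\cosh\tau_n,\qquad \sigma_n=\epsilon_n\sign\tau_n.
\end{equation}
Thus the data of Inverse Problem~\ref{ip} determine $\tau_n$ once $d$ and $h$ are found. Denote $\theta:=\|\{n\hat\tau_n\}\|$.

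\begin{thm}\label{thm:two}
Let $\bq\in B_Q$.

(i) If $\tilde\bq\in B_Q$ or $\de\le\eps$, then $\|\hat q_j\|\le C\de$ for $j=\overline{1,p}$.

(ii) If $\tilde\bq\in B_Q$ or $\de+\theta\le\eps$, then $\|\hat\bq\|\asymp\de+\theta$.
\end{thm}

For a star with a loop and zero means, part (i) is contained in \cite{Bond}. Reversing a nonzero sign $\sigma_n$ changes $q_0$ without changing $\Delta$ and $\Delta_k$. So an estimate by $\de$ alone needs some agreement of the signs, and we assume
\begin{equation}\label{sg}
\sigma_n\tilde\sigma_n\ge0,\quad n\ge1.
\end{equation}
Sharpness will be shown even for equal signs. For $r\ge0$, define the modulus of continuity
$$
\mathcal M_r(t):=\sup\bigl\{\|\hat q_0\|\colon\ \bq,\tilde\bq\in B_Q,\ \ \|q_0\|_{W_2^r},\|\tilde q_0\|_{W_2^r}\le Q,\ \ \sigma_n=\tilde\sigma_n\ (n\ge1),\ \ \de\le t\bigr\}.
$$

\begin{thm}\label{thm:uni}
Let $|a|\ne1$ and $\bq\in B_Q$, and let \eqref{sg} hold. If $\tilde\bq\in B_Q$ or $\de\le\eps\eta$, then
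\begin{equation}\label{hold}
\|\hat q_0\|\le C\sqrt{\de/\eta}.
\end{equation}
Moreover, there is $c_A>0$, depending only on $A$, such that for $0\le\eta\le c_AQ$
\begin{equation}\label{M0}
\mathcal M_0(t)\asymp\min\bigl\{1,\sqrt{t/\eta}\bigr\},\quad t>0.
\end{equation}
For $\eta=0$, the right-hand side is understood as $1$.
\end{thm}

The next theorem tells precisely when \eqref{hold} can be improved. Let $\sK$ and $\sE$ be the complete elliptic integrals of modulus $\sk\in(0,1)$, and let $\sZ(z)=\int_0^z(\dn^2s-\sE/\sK)\,ds$ be the Jacobi zeta function. We will see that, for $\eta>0$, the equation
\begin{equation}\label{modk}
2\sK\max_{z\in\mathbb R}\sZ(z)=\eta
\end{equation}
has exactly one root $\sk$. For this root, put
$$
Q_*(a):=8\sK\Bigl(\tfrac23(2-\sk^2)\sK\sE-\tfrac13(1-\sk^2)\sK^2-\sE^2\Bigr)^{1/2}.
$$
Expansion in $\sk$ gives $Q_*(a)\sim2\sqrt2\,\pi\eta$ as $|a|\to1$.

\begin{thm}\label{thm:rad}
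Let $|a|\ne1$. In this theorem, the constants may also depend on $a$.

(i) If $Q<Q_*(a)$, then all the potentials in $B_Q$ have the same signs, and $\|\hat\bq\|\le C\de$ for all $\bq,\tilde\bq\in B_Q$.

(ii) If $Q\ge Q_*(a)$, then $\mathcal M_0(t)\asymp\sqrt t$ for $0<t\le1$.
\end{thm}

By \eqref{M0}, for $|a|=1$ there is no uniform stability on any ball of $L_2$. Any amount of smoothness restores it.

\begin{thm}\label{thm:per}
Let $r>0$, $\bq,\tilde\bq\in B_Q$, and $\|\hat q_0\|_{W_2^r}\le2Q$, and let \eqref{sg} hold. Then
\begin{equation}\label{sob}
\|\hat q_0\|\le C\de^{\frac{2r}{4r+3}}.
\end{equation}
If $|a|=1$, then
\begin{equation}\label{Mr}
\mathcal M_r(t)\asymp t^{\frac{2r}{4r+3}},\quad 0<t\le1.
\end{equation}
\end{thm}

Now fix one of the two potentials, and put $\tau_*:=\inf\bigl(\{1\}\cup\{|\tau_n|\colon\tau_n\ne0\}\bigr)$. Since $\tau_n\to\ln|a|$, we have $\tau_*=0$ if and only if $|a|=1$ and infinitely many $\sigma_n$ are nonzero.

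\begin{thm}\label{thm:loc}
Let $\bq\in B_Q$, and let $\tilde\bq$ range over the potentials with $\tilde\sigma_n=\sigma_n$ for all $n$.

(i) Suppose that $\tau_*>0$. If $\tilde\bq\in B_Q$ or $\de\le\eps\tau_*$, then $\|\hat\bq\|\le C\de/\tau_*$. On the other hand, $\limsup_{\de\to0}\|\hat\bq\|/\de\ge c/\tau_*$.

(ii) If $\tau_*=0$, then $\limsup_{\de\to0}\|\hat q_0\|\ge c$.
\end{thm}

Part (i) contains the main theorem of \cite{Bond} and gives the order of the best constant in it. Part (ii) shows that it fails in all the remaining cases.

Finally, number the eigenvalues in nondecreasing order and put $\varrho:=\|\hat\Lambda\|+\sum_{k=1}^m\|\hat\Lambda_k\|\in[0,\infty]$.

\begin{thm}\label{thm:eig}
Let $\bq\in B_Q$. If $\tilde\bq\in B_Q$ or $\varrho\le\eps$, then $\de\le C\varrho$. Hence the above upper estimates for $\hat q_j$ hold with $\varrho$ in place of $\de$. Relations \eqref{M0} and \eqref{Mr} remain true if $\de$ is replaced by $\varrho$ in the definition of $\mathcal M_r$.
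\end{thm}

Buterin \cite{But} proved estimates of the type $\de\le C\varrho$ for entire functions with asymptotically separated zeros. The zeros of $\Delta$ need not be separated, so we give a direct proof.

\section{Preliminaries}\label{sec:prelim}

Let $\al\ge2$ be a large number, to be fixed in Lemmas~\ref{lem:norm} and~\ref{lem:edge} depending only on $G$, $Q$, $A$. Put $\ga:=\{\im\rho=\al\}$ and $\Omega:=\{\im\rho>\al-1\}$. Denote by $\mathcal A$ the algebra of the functions $f=U+V$ on $\ga$, where $U$ is almost periodic in the sense of Bohr and $V\in L_2\cap L_\infty$, with the submultiplicative norm
$$
\|f\|_{\mathcal A}:=\|U\|_\infty+\|V\|_{L_2}+\|V\|_\infty.
$$
The decomposition is unique, because an almost periodic function in $L_2$ is zero. Note that $1/\rho\in\mathcal A$. If $|f|\ge c$ on $\ga$, then $|U|\ge c$, since otherwise $|V|$ would be bounded away from zero on a set of infinite measure. In this case $1/f=1/U-V/(fU)$ belongs to $\mathcal A$, and its norm is bounded in terms of $c$ and $\|f\|_{\mathcal A}$.

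For a pair $f,\tilde f$, write $[f]:=\|\rho\hat f\|_{\mathcal A}$. Then $\|\tilde f\|_{\mathcal A}\le\|f\|_{\mathcal A}+C[f]$. If $f,\tilde f,g,\tilde g$ are bounded in $\mathcal A$, then
\begin{equation}\label{calc}
[f+g]+[fg]\le C([f]+[g]),\qquad [f/g]\le C([f]+[g])\quad\text{if }|g|,|\tilde g|\ge c.
\end{equation}
By the theorems of Plancherel and Phragm\'en--Lindel\"of, for $f\in\mathcal E(T)$ with $T\le\bT$,
\begin{equation}\label{PL}
\|f\|_*\asymp\|f\|_{\mathcal A},\qquad |f(\rho)|\le C\|f\|_*e^{T|\im\rho|}.
\end{equation}

\begin{lem}\label{lem:dir}
Put $\omega_j:=\frac12\int_0^{T_j}q_j$. The functions $\rho^2\hat S_j(T_j)$, $\rho\hat S_j'(T_j)$, $\rho\hat C_j(T_j)$, $\hat C_j'(T_j)$ belong to $\mathcal E(T_j)$. Their trigonometric parts are, respectively,
$$
-\hat\omega_j\cos\rho T_j,\quad \hat\omega_j\sin\rho T_j,\quad \hat\omega_j\sin\rho T_j,\quad \hat\omega_j\cos\rho T_j.
$$
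If $\|q_j\|,\|\tilde q_j\|\le Q+1$, then their norms $\|\cdot\|_*$ do not exceed $C\|\hat q_j\|$.
\end{lem}

\begin{proof}
For $y=S_j$ or $y=C_j$, we have $\hat y(x)=\int_0^x\mathcal G(x,t)\hat q_j(t)\tilde y(t)\,dt$, where $\mathcal G(\cdot,t)$ solves \eqref{eqv} with $\mathcal G(t,t)=0$, $\mathcal G_x(t,t)=1$. For real $\rho$, the standard asymptotics of solutions give
$$
\rho^2\hat S_j(T_j)=\frac12\int_0^{T_j}\hat q_j(t)\bigl(\cos\rho(T_j-2t)-\cos\rho T_j\bigr)dt+O\Bigl(\frac{\|\hat q_j\|}{1+|\rho|}\Bigr),
$$
uniformly for bounded potentials. The remainder is entire of exponential type at most $T_j$, so it lies in $PW(T_j)$. The other three functions are treated in the same way.
\end{proof}

Let $G_j$ be the subtree that grows from $v_j$ away from the root. Let $L_j$ be its total length and $m_j$ the number of the vertices $v_1,\dots,v_m$ in it. For $j=\overline{1,m}$, $G_j$ is a point, $L_j=0$, and $m_j=1$. The \emph{normalized functions} are
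\begin{equation}\label{basic}
\rho S_j(T_j),\quad S_j'(T_j),\quad C_j(T_j),\quad \rho^{-1}C_j'(T_j),
\end{equation}
together with $D:=\rho^m\Delta$, $D_k:=\rho^{m-1}\Delta_k$, and
$$
\rho^{m_j}\vv_j(T_j),\quad \rho^{m_j}\Pi_j,\quad \rho^{m_j-1}K_j,\quad \rho^{m_j-1}\Pi_j^k,\quad \rho^{m_j-2}K_j^k\qquad(v_k\in G_j).
$$
By induction, each of them is a polynomial in the functions \eqref{basic}, and each monomial contains at most one factor from each edge.

\begin{lem}\label{lem:norm}
(i) For any potentials, $\rho\hat D,\rho\hat D_k\in\mathcal E(\bT)$ and $\de\asymp[D]+\sum_k[D_k]$. If $\hat\omega_j=0$ for all $j$, then $\rho\hat D,\rho\hat D_k\in PW(\bT)$.

In (ii) and (iii), let the potentials on the edges involved have norms at most $Q+1$.

(ii) Each normalized function $f$ satisfies $\|f\|_{\mathcal A}\le C$ and $[f]\le C\sum\|\hat q_i\|$, where the sum is over the edges involved.

(iii) If $\al$ is large enough, then for $\rho\in\Omega$
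$$
|\rho^{m_j}\vv_j(T_j)|\asymp e^{(L_j+T_j)\im\rho},\qquad |\rho h|\asymp e^{\im\rho},\qquad |D|\asymp|D_k|\asymp e^{\bT\im\rho}.
$$
\end{lem}

\begin{proof}
Part (ii) follows from Lemma~\ref{lem:dir}, \eqref{PL}, and \eqref{calc}. The same computation shows that, on $\ga$, each of $\rho\hat D$, $\rho\hat D_k$ is a trigonometric polynomial with exponents in $[-\bT,\bT]$ plus a function from $L_2$. The polynomial vanishes if all $\hat\omega_j=0$. These functions are entire of exponential type at most $\bT$, so the Paley--Wiener theorem gives (i).

As $\im\rho\to+\infty$, the functions \eqref{basic}, multiplied by $2e^{i\rho T_j}$, tend uniformly to $i,1,1,-i$. Let us follow the limits of the normalized pairs (value, derivative), with the exponential factors removed. Both initial pairs have the form $z(ix,y)$ with $z\ne0$, $x,y\ge0$, $x+y>0$. An edge transforms such a pair into $\frac z2(x+y)(i,1)$. At a vertex with $N$ incoming edges, we get a nonzero multiple of $(i,N)$, which again has the same form. So $e^{i\rho\bT}D$ and $e^{i\rho\bT}D_k$ tend to $a+a^{-1}+a|I_0|$ times nonzero numbers that depend only on $G$. Since $|a+a^{-1}+a|I_0||\ge2$, this proves (iii).
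\end{proof}

We take $\al$ so large that (iii) also holds for all the graphs obtained from $G$ by contracting one of $G_j$, $j\ge1$, to the point $v_j$.

\section{Reconstruction on one edge}\label{sec:edge}

In this section, we omit the edge index. No bound on $\tilde q$ is assumed in the following lemma.

\begin{lem}\label{lem:edge}
Let $\al$ be large enough and $\|q\|\le Q$. Let $\Phi$, $\tilde\Phi$ be solutions of \eqref{eqv} on $[0,T]$ with the potentials $q$, $\tilde q$, analytic in $\rho\in\Omega$, such that $\Phi(0)=\tilde\Phi(0)=1$. Suppose that their values and derivatives at $x=T$ are $O(|\rho|^Ne^{-T\im\rho})$ in $\Omega$, with some $N$ and some constant. Put $M:=\Phi'(0)$ and $\tilde M:=\tilde\Phi'(0)$. If $\|\hat M\|_{\mathcal A}\le\eps$, then $\|\hat q\|\le C\|\hat M\|_{\mathcal A}$.
\end{lem}

\begin{proof}
Let $\ell$ be the largest number in $(0,T]$ for which $\|\hat q\|_{L_2(0,\ell)}\le1$. Let $u$ be the solution on $[0,\ell]$ with $u(\ell)=e^{i\rho\ell}$, $u'(\ell)=i\rho e^{i\rho\ell}$, and define $\tilde u$ similarly. The Volterra equations for these solutions give $u,\tilde u=e^{i\rho x}(1+O(\rho^{-1}))$ for $\im\rho\ge1$, with a constant depending only on $Q$ and $T$. Put $M_\ell:=u'(0)/u(0)$. The Wronskian of $\Phi$ and $u$ is constant, so
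$$
M-M_\ell=\frac{e^{i\rho\ell}\bigl(\Phi'(\ell)-i\rho\Phi(\ell)\bigr)}{u(0)}=O\bigl(|\rho|^{N+2}e^{-2\ell\im\rho}\bigr),\quad\rho\in\Omega.
$$
The same is true for $\tilde M-\tilde M_\ell$. Denote $Z:=\hat M-\hat M_\ell$.

Let $w(x):=\hat q(x)e^{-2\al x}$ on $(0,\ell)$. By Green's formula, for $\rho=s+i\al$,
$$
\hat M_\ell=-\int_0^\ell\hat q(x)\frac{u(x)\tilde u(x)}{u(0)\tilde u(0)}\,dx=-\int_0^\ell w(x)e^{2isx}dx+R(s),\qquad |R(s)|\le\frac{C_1\|w\|}{|s+i\al|}.
$$
The constant $C_1$ does not depend on $\al$. We require $\al\ge4C_1^2$, so that $\|R\|\le\frac12\sqrt\pi\|w\|$.

For a tempered distribution $f$, define $\check f$ by $f(s)=\int\check f(x)e^{2isx}dx$. If $f\in L_2$, then $\|f\|=\sqrt\pi\|\check f\|$. Shifting the contour upward shows that $\check Z$ is supported in $[\ell,\infty)$. Write $\hat M=U+V$ as in the definition of $\mathcal A$. Then
$$
\check U+\check V=-w+\check R\quad\text{on }(0,\ell).
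$$
Hence $\chi\check U\in L_2$ for every $\chi\in C_0^\infty(0,\ell)$. But $\chi\check U$ is the transform of the convolution of $U$ with a Schwartz function, and this convolution is almost periodic. Therefore it is zero, and $\check U=0$ on $(0,\ell)$.

We conclude that $\sqrt\pi\|w\|\le\|V\|+\|R\|$, and so $\|\hat q\|_{L_2(0,\ell)}\le Ce^{2\al T}\|\hat M\|_{\mathcal A}$. For small $\eps$, the right-hand side is less than $1$, which forces $\ell=T$.
\end{proof}

From now on, $\al$ is fixed.

\section{Transition through the vertices}\label{sec:trans}

\begin{prop}\label{prop:tree}
If $\bq\in B_Q$ and $\de\le\eps$, then
$$
\sum_{j=1}^p\|\hat q_j\|+\|\rho^2\hat h\|_*+\|\rho\hat d\|_*\le C\de.
$$
\end{prop}

\begin{proof}
For $j\ge1$, the function $\Delta$ is linear in the pair $(\vv_j(T_j),\vv_j'(T_j))$. So
$$
\Delta=\psi_j(T_j)\vv_j'(T_j)-\psi_j'(T_j)\vv_j(T_j),
$$
where the coefficients involve only the edges outside $G_j\cup e_j$. We regard them as the Cauchy data of a solution $\psi_j$ on $e_j$. They are $O(|\rho|^Ne^{(\bT-L_j-T_j)\im\rho})$ in $\Omega$. Put $(X_j,Y_j):=(\psi_j(0),\psi_j'(0))$ for $j\ge1$, and $(X_0,Y_0):=(ah,2-d)$. Since Wronskians are constant, for $j=\overline{0,p}$ and $v_k\in G_j$ we have
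\begin{equation}\label{sys}
\Delta=X_jK_j-Y_j\Pi_j,\qquad \Delta_k=X_jK_j^k-Y_j\Pi_j^k.
\end{equation}
For $j\ge1$, it follows that $X_j$ and $-Y_j$ are the characteristic functions of the graph with $G_j$ contracted to $v_j$, under the Dirichlet and the Neumann condition at $v_j$. Their normalized versions are $\mathcal X_j:=\rho^{m-m_j+1}X_j$ and $\mathcal Y_j:=\rho^{m-m_j}Y_j$. We use this notation for $j=0$ as well.

Let $W_j:=\Pi_j^kK_j-\Pi_jK_j^k$. We have $W_k=1$. If $i\in I_j$ and $v_k\in G_i$, then the definitions give $W_j=W_i\prod_{l\in I_j\setminus\{i\}}\vv_l(T_l)^2$. So $\mathcal W_j:=\rho^{2m_j-2}W_j$ is a product of squares of functions $\rho^{m_l}\vv_l(T_l)$ with $e_l\subset G_j$. Solving \eqref{sys}, we find
\begin{equation}\label{cram}
\mathcal X_j=\frac{D\,\rho^{m_j-1}\Pi_j^k-D_k\,\rho^{m_j}\Pi_j}{\mathcal W_j},\qquad
\mathcal Y_j=\frac{D\,\rho^{m_j-2}K_j^k-D_k\,\rho^{m_j-1}K_j}{\mathcal W_j}.
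\end{equation}

We argue by induction toward the root. Suppose that $\|\hat q_i\|\le C\de\le1$ for all the edges of $G_j$. For $j=\overline{1,m}$, this assumption is empty. By Lemma~\ref{lem:norm}, $|\mathcal W_j|,|\tilde{\mathcal W}_j|\ge c$ on $\ga$, and \eqref{calc} and \eqref{cram} give
$$
[\mathcal X_j]+[\mathcal Y_j]\le C\de.
$$
For $j=0$, this is the required estimate for $h$ and $d$.

Let $j\ge1$. Apply \eqref{PL} to $\rho\hat{\mathcal X}_j\in\mathcal E(\bT-L_j)$, and Lemma~\ref{lem:norm}(iii) to $\mathcal X_j$. For small $\de$, both $|\mathcal X_j|$ and $|\tilde{\mathcal X}_j|$ exceed $ce^{(\bT-L_j)\im\rho}$ in $\Omega$. Hence $\Phi:=\psi_j/X_j$ and $\tilde\Phi$ satisfy the growth conditions of Lemma~\ref{lem:edge}. Moreover, $M=\rho\mathcal Y_j/\mathcal X_j$, so $\|\hat M\|_{\mathcal A}=[\mathcal Y_j/\mathcal X_j]\le C\de$. Lemma~\ref{lem:edge} gives $\|\hat q_j\|\le C\de$ and completes the induction step.
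\end{proof}

\section{Quasiperiodic problem}\label{sec:loop}

Put $\kappa_n(q_0):=\ln|S_0'(1,\la_n)|$, so that $\tau_n=\ln|a|-\kappa_n$. We need the following facts.

\begin{prop}[\cite{PT}, Chapters 2, 3, 5]\label{prop:PT}
(i) Uniformly on bounded sets of $L_2(0,1)$, $\la_n=\pi^2n^2+O(1)$. Also, $\|S_0(\cdot,\la_n)\|^2=\dot h(\la_n)S_0'(1,\la_n)$.

(ii) The functional $\kappa_n$ is real analytic and weakly sequentially continuous on $L_2(0,1)$. Its gradient is
$$
\nabla\kappa_n=S_0(x,\la_n)\bigl(C_0(x,\la_n)-c_nS_0(x,\la_n)\bigr)=\frac{\sin2\pi nx}{2\pi n}+O(n^{-2}),
$$
where the number $c_n$ is such that $\nabla\kappa_n$ has zero mean. The remainder is uniform in $x$ and on bounded sets.

(iii) Let $g_n$ be the normalized Dirichlet eigenfunctions of $q_0$, and let $\xi=\{\xi_n\}$ be a real sequence supported in a finite set $J$. Then the potential
$$
q_0^\xi:=q_0-2\frac{d^2}{dx^2}\ln\det\Bigl[\de_{nl}+(e^{\xi_n}-1)\int_x^1g_ng_l\Bigr]_{n,l\in J}
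$$
has the same Dirichlet eigenvalues as $q_0$, and so the same $h$ and the same mean. Moreover, $\kappa_n(q_0^\xi)=\kappa_n(q_0)+\xi_n$ for all $n$.
\end{prop}

Since $\kappa_n(0)=0$, integration of the gradient along segments gives, for $\|q_0\|,\|\tilde q_0\|\le Q+1$,
\begin{equation}\label{kap}
\|\{n\kappa_n\}\|\le C,\qquad n\hat\kappa_n=\frac1{2\pi}\int_0^1\hat q_0\sin2\pi nx\,dx+O\Bigl(\frac{\|\hat q_0\|}n\Bigr),\qquad \theta\le C\|\hat q_0\|.
\end{equation}

Let $\|q_0\|\le Q$. The transformation operator \cite[Chapter~1]{Mar} gives $S_0(\cdot,\la)=(I+\mathcal K)\frac{\sin\rho x}\rho$, where $\mathcal K$ is a Volterra operator with a kernel bounded by $C$. So $\|(I+\mathcal K)^{\pm1}\|\le C$ in $L_2(0,1)$. Together with Proposition~\ref{prop:PT}(i) and \eqref{kap}, this implies
\begin{equation}\label{hdot}
\|S_0(\cdot,\la_n)\|^2\asymp n^{-2},\qquad |\dot h(\la_n)|\asymp n^{-2}.
\end{equation}
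If $f$ is entire and $\rho f(\rho^2)\in PW(1)$, then $f(\la)=\int_0^1\phi(x)S_0(x,\la)\,dx$ with $\|\phi\|\asymp\|\rho f\|_*$. Parseval's identity for the orthogonal basis $\{S_0(\cdot,\la_n)\}$ yields
\begin{equation}\label{samp}
\|\rho f\|_*\asymp\|\{nf(\la_n)\}\|.
\end{equation}

\begin{lem}\label{lem:loop}
Let $\|q_0\|\le Q$, let $\tilde q_0$ be arbitrary, and let $\beta:=\|\rho^2\hat h\|_*\le\eps$. If $f$ is $d$ or $C_0(1,\cdot)$, then
$$
\beta+\|\rho\hat f\|_*\asymp\beta+\bigl\|\{n(f(\la_n)-\tilde f(\tilde\la_n))\}\bigr\|.
$$
\end{lem}

\begin{proof}
On the disc $|\la-\la_n|\le2$, we have $|\sin\rho/\rho|\le Cn^{-2}$. By Lemma~\ref{lem:dir}, \eqref{PL}, and the maximum principle, $|h|\le Cn^{-2}$ and $|\hat h|\le C\beta n^{-2}$ there. By Cauchy's inequality and \eqref{hdot}, $|\dot h|\ge cn^{-2}$ on an interval $|\la-\la_n|\le c$. In particular, $\la_{n+1}-\la_n\ge c$. For small $\beta$, the function $\tilde h$ therefore has a zero $\tilde\la_{l(n)}$ in each of the disjoint intervals $|\la-\la_n|\le C\beta$. The sequence $l(n)$ strictly increases, and $l(n)=n$ for large $n$ by the asymptotics. So $l(n)\equiv n$ and $|\hat\la_n|\le C\beta$.

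By Lemma~\ref{lem:dir}, the trigonometric part of $\rho\hat f$ is $b\sin\rho$ with $|b|\le C|\hat\omega_0|\le C\beta$. Applying \eqref{samp} to $\hat f-bh$, we get
\begin{equation}\label{samp2}
\beta+\|\rho\hat f\|_*\asymp\beta+\|\{n\hat f(\la_n)\}\|.
\end{equation}
Next, $\tilde f=\mathrm{const}\cdot\cos\rho+f_1$, where $\|\rho f_1\|_*\le C+\|\rho\hat f\|_*$. Apply Cauchy's inequality to $f_1$ on the disc $|\la-\la_n|\le2n$, and recall the bound for $\sin\rho/\rho$. We find that the derivative of $\tilde f$ does not exceed $Cn^{-2}(1+\|\rho\hat f\|_*)$ for $|\la-\la_n|\le1$. Hence
$$
\bigl\|\{n(\tilde f(\la_n)-\tilde f(\tilde\la_n))\}\bigr\|\le C\beta(1+\|\rho\hat f\|_*).
$$
For small $\beta$, this and \eqref{samp2} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If both potentials lie in $B_Q$, the upper estimates are trivial unless their right-hand sides are small. So part (i) follows from Proposition~\ref{prop:tree}.

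Let $\de+\theta\le\eps$, and put $g:=C_0(1,\cdot)$. We have $g(\la_n)=(-1)^n|a|^{-1}e^{\tau_n}$, and $\tau_n$, $\tilde\tau_n$ are bounded. Proposition~\ref{prop:tree} and Lemma~\ref{lem:loop} give
$$
[\rho h]+[g]\le C(\de+\theta).
$$
By \eqref{PL}, both $|\rho h|$ and $|\rho\tilde h|$ exceed $ce^{\im\rho}$ in $\Omega$. The solution $\Phi:=C_0-(g/h)S_0$ satisfies $\Phi(1)=0$ and $\Phi'(1)=-1/h$, and $\|\hat M\|_{\mathcal A}=[g/(\rho h)]\le C(\de+\theta)$. Lemma~\ref{lem:edge} now gives $\|\hat q_0\|\le C(\de+\theta)$.

In particular, $\tilde\bq\in B_{Q+1}$ under either hypothesis of (ii). So the opposite inequality follows from Lemma~\ref{lem:norm} and \eqref{kap}.
\end{proof}

\section{Uniform stability of the inverse problem}\label{sec:uni}

Here we prove the upper estimates in Theorems~\ref{thm:uni}, \ref{thm:per}, and~\ref{thm:loc}. As above, it suffices to treat small $\de$, namely, $\de\le\eps\eta$, $\de\le\eps$, and $\de\le\eps\tau_*$, respectively. By Proposition~\ref{prop:tree}, Lemma~\ref{lem:loop} with $f=d$, and \eqref{tau},
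$$
\|\{n(\cosh\tau_n-\cosh\tilde\tau_n)\}\|\le C\de.
$$
Condition \eqref{sg} means that $\tau_n\tilde\tau_n\ge0$. Since $|\cosh s-\cosh t|\ge\frac12|s^2-t^2|$, we obtain
\begin{equation}\label{zeta}
\zeta_n:=n|\hat\tau_n|(|\tau_n|+|\tilde\tau_n|),\qquad \|\{\zeta_n\}\|\le C\de,\qquad n^2\hat\tau_n^2\le n\zeta_n.
\end{equation}

\begin{proof}[Proof of \eqref{hold}]
Let $J:=\{n\colon|\tau_n|<\eta/2\}$. For $n\in J$, we have $|\kappa_n|>\eta/2$, so \eqref{kap} gives $\sum_{n\in J}n^2\le C\eta^{-2}$. By \eqref{zeta} and the Cauchy--Schwarz inequality,
$$
\theta^2\le\sum_{n\in J}n\zeta_n+\frac4{\eta^2}\sum_{n\notin J}\zeta_n^2\le C\Bigl(\frac\de\eta+\frac{\de^2}{\eta^2}\Bigr).
$$
For $\de\le\eps\eta$, the sum $\de+\theta\le C\sqrt{\de/\eta}$ is small, and Theorem~\ref{thm:two}(ii) applies.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{thm:loc}]
If $\tau_n=0$, then $\tilde\tau_n=0$. Otherwise $n|\hat\tau_n|\le\zeta_n/\tau_*$. So $\theta\le C\de/\tau_*$, and Theorem~\ref{thm:two}(ii) applies again.
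\end{proof}

\begin{proof}[Proof of \eqref{sob}]
We may assume $\de>0$, since otherwise $\theta=0$ by \eqref{zeta}. Let $N\in\mathbb N$ and $0<s<1$. By \eqref{zeta} and \eqref{kap},
$$
\theta^2\le CN^{3/2}\de+C\sum_{n>N}\Bigl|\int_0^1\hat q_0\sin2\pi nx\,dx\Bigr|^2+\frac CN\|\hat q_0\|^2.
$$
Extend $\hat q_0$ to $\mathbb R$ by an operator bounded both in $L_2$ and in $W_2^r$, and cut the Fourier transform at the frequency $sN$. This gives $\hat q_0=f_1+f_2$ with
$$
\|f_1\|_\infty\le C(sN)^{1/2}\|\hat q_0\|,\qquad \|f_1'\|\le CsN\|\hat q_0\|,\qquad \|f_2\|\le C(sN)^{-r}.
$$
Integration by parts shows that $f_1$ contributes at most $Cs\|\hat q_0\|^2$ to the sum over $n>N$. By Theorem~\ref{thm:two}(ii),
$$
\|\hat q_0\|\le C\bigl(\de+N^{3/4}\de^{1/2}+(sN)^{-r}\bigr)+C\bigl(s^{1/2}+N^{-1/2}\bigr)\|\hat q_0\|.
$$
Fix a small $s$ and take $N:=\lceil\de^{-2/(4r+3)}\rceil$. For small $\de$, the last term is absorbed by the left-hand side, and \eqref{sob} follows.
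\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

In all the examples, $q_j=\tilde q_j$ for $j\ge1$ and $h=\tilde h$. Then $\hat\Delta=\hat d\,\Pi_0$ and $\hat\Delta_k=\hat d\,\Pi_0^k$. Lemma~\ref{lem:loop} with $\beta=0$ gives
\begin{equation}\label{Gam}
\de\le C\Gamma,\qquad \Gamma:=\|\{n(\cosh\tau_n-\cosh\tilde\tau_n)\}\|,
\end{equation}
while $\|\hat q_0\|\asymp\theta$ by Theorem~\ref{thm:two}(ii) whenever that theorem applies.

\begin{proof}[Proof of the lower estimates in Theorem~\ref{thm:loc}]
Choose $n$ with $\tau_n\ne0$. Using Proposition~\ref{prop:PT}(iii), increase $|\tau_n|$ by a small $s>0$ and keep the other data on the loop. The signs do not change, $\theta=ns$, and $\de\le Cns(|\tau_n|+s)$.

If $0<\tau_*<1$, take $|\tau_n|\le2\tau_*$ and let $s\to0$. If $\tau_*=1$, perturb $q_1$ instead and use $\de\le C\|\hat\bq\|$. If $\tau_*=0$, take $s=c/n$ with a small $c$, and let $n\to\infty$ along the indices with $\tau_n\ne0$. Then $\de\to0$ and $\theta=c$.
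\end{proof}

In the next two proofs, $q_j=0$ for $j\ge1$, and the potentials on the loop are the deformations $q^\xi$ of the zero potential. They have zero means, and $\tau_n=\ln|a|-\xi_n$. For use in Section~\ref{sec:eig}, we take $\xi$ supported in $\mathcal N:=\{n\colon\epsilon_n=-1\}$, which is the set of odd or of even numbers.

\begin{proof}[Proof of \eqref{M0}]
The upper bound follows from \eqref{hold} and $\|\hat q_0\|\le2Q$. If $\xi$ is supported at one index $n$ and $|\xi_n|\le3\ln A$, then the explicit formula gives $\|q^\xi\|\le C_An|\xi_n|$, where $C_A$ depends only on $A$. Put $c_A:=1/(6C_A)$.

Let $0<\eta\le c_AQ$, and let $n$ be the largest element of $\mathcal N$ that does not exceed $Q/(3C_A\eta)$. Then $n\asymp1/\eta$. For $0<s\le\eta$, take $\xi_n=\ln|a|-s$ and $\tilde\xi_n=\ln|a|-2s$. Both potentials lie in $B_Q$ and have the same signs, and
$$
\theta=ns,\qquad \Gamma\le Cns^2.
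$$
The choice $s=\min\{\eta,c\sqrt{t/n}\}$ gives $\de\le t$ and $\|\hat q_0\|\ge c\min\{1,\sqrt{t/\eta}\}$. For $\eta=0$, take $s=c/n$ and let $n\to\infty$ in $\mathcal N$.
\end{proof}

\begin{proof}[Proof of \eqref{Mr}]
The upper bound is \eqref{sob}. Let $J:=\mathcal N\cap[N,2N]$ and $s:=s_0N^{-r-3/2}$ with a small $s_0>0$. Take $\xi_n=s$ and $\tilde\xi_n=2s$ for $n\in J$. The signs coincide, and
\begin{equation}\label{ex}
\theta\asymp s_0N^{-r},\qquad \Gamma\le Cs_0^2N^{-2r-3/2}.
\end{equation}
We have to check that the potentials are small in $W_2^r$. Put $b:=e^s-1$ and
$$
\Theta(x):=\Bigl[2\int_x^1\sin\pi ny\,\sin\pi ly\,dy\Bigr]_{n,l\in J}.
$$
For $x\in[0,1]$, we have $0\le\Theta(x)\le I$. In the complex $1/N$-neighborhood of $[0,1]$, the entries of $\Theta'$ are bounded and the order of $\Theta$ is at most $N+1$, so $\|\Theta(x)\|\le C$ there. Hence
$$
R(x):=\ln\det(I+b\Theta(x))-b\tr\Theta(x)
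$$
is analytic in this neighborhood, and $|R|\le Cs^2N$. We have
$$
q^\xi=4\pi b\sum_{n\in J}n\sin2\pi nx-2R''.
$$
By Cauchy's inequalities, for every integer $l\ge0$,
$$
\|q^\xi\|_{W_2^l}\le C_l\bigl(sN^{l+3/2}+s^2N^{l+3}\bigr)\le C_ls_0N^{l-r}.
$$
Interpolation gives $\|q^\xi\|_{W_2^r}\le Cs_0$, and the same holds for $q^{\tilde\xi}$. Fix $s_0$ so that both norms are at most $Q$. Now \eqref{Gam} and \eqref{ex} with $N\asymp t^{-2/(4r+3)}$ prove the lower bound.
\end{proof}

\section{The radius of Lipschitz stability}\label{sec:rad}

For $t>0$, put $\Psi_n(t):=\min\{\|q\|^2\colon q\in L_2(0,1),\ \kappa_n(q)=t\}$. By Proposition~\ref{prop:PT}, the minimum is attained and $\Psi_n$ is lower semicontinuous. The reflection $x\mapsto1-x$ changes the sign of $\kappa_n$. So $\Psi_n(\eta)$ is the least value of $\|q_0\|^2$ on the set $\tau_n=0$.

\begin{lem}\label{lem:lame}
For $\eta>0$, equation \eqref{modk} has a unique root, $\Psi_1(\eta)=Q_*(a)^2$, and $\Psi_n(\eta)>\Psi_1(\eta)$ for $n\ge2$.
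\end{lem}

\begin{proof}
\emph{Step 1: the minimizers.} Let $q$ realize $\Psi_n(t)$. By the Lagrange rule, $q=\nu u$, where $u:=\nabla\kappa_n(q)$ and $\nu\ne0$. In particular, $q$ is smooth and has zero mean. Being a product of two solutions, $u$ satisfies
\begin{equation}\label{prod}
u'''=4(q-\la_n)u'+2q'u.
\end{equation}
So $q''=3q^2-4\la_nq+\mathrm{const}$. Moreover, $u(0)=u(1)=0$ and $u'(0)=u'(1)=1$. Hence $q$ extends to a nonconstant $1$-periodic solution of this autonomous equation.

The zeros of the two factors of $u$ interlace, so $u$ has $2n$ zeros on $[0,1)$. A periodic solution with zero mean has two zeros per least period. So this period is $1/n$, the first positive zero of $S_0(\cdot,\la_n)$ is $1/n$, and
$$
S_0(x+1/n,\la_n)=-e^{t/n}S_0(x,\la_n).
$$
Thus $\kappa_1$ takes the value $t/n$ at the potential $n^{-2}q(x/n)$, and
\begin{equation}\label{scale}
\Psi_n(t)\ge n^4\Psi_1(t/n).
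\end{equation}

\emph{Step 2: the case $n=1$.} Integrating the equation for $q$, and using its period and its mean, we get for some $\sk\in(0,1)$ and $z_1\in\mathbb R$
$$
q(x)=-8\sK^2v(2\sK x+z_1),\qquad v(z):=\dn^2z-\sE/\sK=\sZ'(z).
$$
Let $z_0\in(0,\sK)$ be the zero of $v$, that is, the maximum point of $\sZ$. By Hermite's formulas \cite[\S23.71]{WW}, the equation
$$
y''=(2\sk^2\sn^2z-\sk^2-\dn^2z_0)y
$$
has two solutions with the multipliers $-e^{\pm2\sK\sZ(z_0)}$ over the period $2\sK$, and their product is a multiple of $v$. Relation \eqref{prod} determines the spectral parameter uniquely. So this equation is, up to the change of variable, the equation for $S_0(\cdot,\la_1)$. Therefore $t=2\sK\max\sZ$, which also shows that \eqref{modk} is solvable.

In terms of the incomplete elliptic integrals with the amplitude $\phi\in(0,\pi/2)$, we have $\sK\sZ=\sK E(\phi,\sk)-\sE F(\phi,\sk)$. The standard differentiation formulas give, for fixed $\phi$,
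$$
\frac{\partial(\sK\sZ)}{\partial(\sk^2)}=\frac{\sE\sin\phi\cos\phi}{2(1-\sk^2)\sqrt{1-\sk^2\sin^2\phi}}>0.
$$
So the root is unique.

Put $\mathsf e:=\sE/\sK$, $\mathsf a:=1-\mathsf e$, and $\mathsf b:=\mathsf e-1+\sk^2$. These numbers are positive, and
\begin{equation}\label{vp}
v'^2=4(v+\mathsf e)(v+\mathsf b)(\mathsf a-v).
\end{equation}
Since $v$ and $v''$ have zero means, the mean of $v^2$ equals $\frac13(\mathsf{ab}+\mathsf{ea}-\mathsf{eb})$. Hence
\begin{equation}\label{Psi}
\Psi_1(t)=\tfrac{64}3\sK^4(\mathsf{ab}+\mathsf{ea}-\mathsf{eb}),\qquad |\nu|=|q'(0)|=32\sK^3\sqrt{\mathsf{eab}}.
\end{equation}
For $t=\eta$, the first expression equals $Q_*(a)^2$.

\emph{Step 3: $t^{-4}\Psi_1(t)$ strictly decreases.} Comparison with the potentials $q+su$, $s\to+0$, shows that the upper right derivative of $\Psi_1$ at $t$ is at most $2|\nu|$. Let us prove that $2|\nu|t<4\Psi_1(t)$. Put $x:=\mathsf b/\mathsf a$ and $y:=\mathsf e/\mathsf a$. Use \eqref{Psi}, and substitute $v=\mathsf as$ in $\max\sZ=\int_0^{z_0}v\,dz$ by means of \eqref{vp}. The required inequality becomes
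\begin{equation}\label{ineq}
\int_0^1\sqrt{\frac{sx}{s+x}\cdot\frac{sy}{s+y}}\,\frac{ds}{2\sqrt{1-s}}<\frac23(x+y-xy).
\end{equation}
The mean of $\sn^2$ is at least $1/2$, because the weight $(1-\sk^2\sin^2\phi)^{-1/2}$ increases with $\sin^2\phi$. This means that $x\le1$.

If $y\ge1$, then the left-hand side of \eqref{ineq} is less than $\int_0^1\frac{s\,ds}{2\sqrt{1-s}}=\frac23$, while $x+y-xy\ge1$. If $y<1$, then the left-hand side is less than
$$
\frac x{2(1+x)}+\frac y{2(1+y)}\le\frac23\Bigl(x-\frac{x^2}2+y-\frac{y^2}2\Bigr)\le\frac23(x+y-xy).
$$
So \eqref{ineq} holds, and $t^{-4}\Psi_1(t)$ has a negative upper right derivative everywhere. Being lower semicontinuous, it attains its minimum on any segment, and this can happen only at the right end. Hence it strictly decreases, and \eqref{scale} gives $\Psi_n(t)>\Psi_1(t)$ for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
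Let $Q<Q_*(a)$. By Lemma~\ref{lem:lame}, no $\tau_n$ vanishes on the connected set $B_Q$, so the signs are constant there. By \eqref{kap}, $|\tau_n|\ge\eta/2$ for $n\ge C/\eta$. For each of the remaining indices, $|\tau_n|$ has a positive minimum on $B_Q$ by weak compactness. Thus $\tau_*\ge c$ on $B_Q$, and (i) follows from Theorem~\ref{thm:loc}(i).

Let $Q\ge Q_*(a)$, and let $q=\nu\nabla\kappa_1(q)$ be a potential of norm $Q_*(a)$ with $\tau_1=0$. Let $q^s$ be its deformation with $\xi=(s,0,0,\dots)$. At $s=0$,
$$
\frac d{ds}\|q^s\|^2=2\nu\frac d{ds}\kappa_1(q^s)=2\nu\ne0.
$$
So, for small $s$ with $\nu s<0$, the potentials $q^s$ and $q^{2s}$ have norms less than $Q$. They have the same signs, $\theta=|s|$, and $\de\le Cs^2$ by \eqref{Gam}. Together with \eqref{hold}, this proves (ii).
\end{proof}

\section{Stability with respect to eigenvalues}\label{sec:eig}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
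We consider $\Lambda=\{\mu_n\}$. The spectra $\Lambda_k$ are treated in the same way.

\emph{Step 1: the estimate $\de\le C\varrho$.} Since $\de\le C$ on $B_Q$, we may assume $\varrho\le\eps$. By Lemma~\ref{lem:norm}(iii), the zeros $\pm\rho_n:=\pm\sqrt{\mu_n}$ of $D$ lie in the strip $|\im\rho|\le\al-1$. We have $|D|\ge c$ on $\ga$ and $|D|\le Ce^{\bT|\im\rho|}$ everywhere. By Jensen's formula, every unit disc contains at most $C$ zeros. Consequently, for each choice of the sign,
\begin{equation}\label{bes}
\Bigl\|\sum_n\frac{b_n}{\rho\pm\rho_n}\Bigr\|_{L_2(\ga)}\le C\|\{b_n\}\|.
\end{equation}
Indeed, \eqref{bes} is dual to the inequality $\sum|F(\mp\rho_n)|^2\le C\|F\|^2_{L_2(\ga)}$ for the Hardy space in $\im\rho<\al$, which follows from the mean value property.

Since $\tilde\Delta/\Delta\to1$ as $\la\to-\infty$, Hadamard's theorem gives
$$
\frac{\tilde\Delta}\Delta=\prod_n(1+z_n),\qquad z_n:=\frac{\hat\mu_n}{\rho^2-\mu_n}=\frac{\hat\mu_n}{2\rho}\Bigl(\frac1{\rho-\rho_n}+\frac1{\rho+\rho_n}\Bigr).
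$$
On $\ga$, the Cauchy--Schwarz inequality gives $\sum|z_n|\le C\varrho/|\rho|$. Hence
$$
\rho\hat D=-D\Bigl(\rho\sum_nz_n+O\bigl(\varrho^2/|\rho|\bigr)\Bigr),
$$
and $\|\rho\hat D\|_{L_2(\ga)}\le C\varrho$ by \eqref{bes}. In particular, the trigonometric part of $\rho\hat D$ is zero, and $\|\rho\hat D\|_*\le C\varrho$.

\emph{Step 2: sharpness.} It suffices to show that $\varrho\le C\Gamma$ for the pairs used in the proofs of \eqref{M0} and \eqref{Mr}. For these pairs, $h=\tilde h=\sin\rho/\rho$ and $\la_n=\pi^2n^2$. Put
$$
\mathfrak m:=\frac\Delta{ah\Pi_0}=\frac{d-2}{ah}+\frac{K_0}{\Pi_0}.
$$
By Green's formula, both terms have negative imaginary parts for $\im\la>0$. So their poles are real and simple, with positive residues. By \eqref{tau}, the residue of the first term at $\la_n$ is
$$
b_n=4\pi^2n^2|a|^{-1}(\cosh\tau_n-\epsilon_n).
$$
For $n\in\mathcal N$, we have $b_n,\tilde b_n\ge cn^2$, and $\hat b_n=0$ outside a finite set $J\subset\mathcal N$. Moreover,
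$$
\hat{\mathfrak m}=\frac{\hat d}{ah}=\sum_{n\in J}\frac{\hat b_n}{\la-\la_n}.
$$
Indeed, the difference of the last two expressions, multiplied by $h$, vanishes at all $\la_n$, and \eqref{samp} applies to it.

For $t\in[0,1]$, put $\mathfrak m_t:=\mathfrak m-t\hat{\mathfrak m}$. Its poles $x_l$ do not depend on $t$, its residues $\beta_l$ are positive, and $\beta_l\ge cn^2$ if $x_l=\la_n$, $n\in\mathcal N$. Since $\mathfrak m_t=O(|\rho|)$ as $\la\to-\infty$, the Herglotz representation gives
\begin{equation}\label{herg}
\frac{\mathfrak m_t(\mu)-\mathfrak m_t(\mu')}{\mu'-\mu}=\sum_l\frac{\beta_l}{(\mu-x_l)(\mu'-x_l)}.
\end{equation}
The zeros of $(1-t)\Delta+t\tilde\Delta=ah\Pi_0\mathfrak m_t$ consist of a part independent of $t$ and of the simple zeros $\mu=\mu(t)$ of $\mathfrak m_t$, one in each interval into which the poles divide $\mathbb R$. Each $\mu(t)$ lies between $\mu(0)$ and $\mu(1)$, so $\mu(t)\ge-\al^2$. Put $w_\mu:=1/|\dot{\mathfrak m}_t(\mu)|$. Then
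$$
\frac1{w_\mu}=\sum_l\frac{\beta_l}{(\mu-x_l)^2}\ge\max_{n\in\mathcal N}\frac{cn^2}{(\mu-\pi^2n^2)^2}\ge c,\qquad
\frac{d\mu}{dt}=-w_\mu\sum_{n\in J}\frac{\hat b_n}{\mu-\la_n}.
$$
By \eqref{herg}, the vectors $\{\sqrt{w_\mu\beta_l}/(\mu-x_l)\}_l$ that correspond to different zeros $\mu$ are orthonormal. Bessel's inequality gives
$$
\sum_\mu\Bigl|\frac{d\mu}{dt}\Bigr|^2\le C\sum_{n\in J}\frac{\hat b_n^2}{n^2}\le C\Gamma^2.
$$
Integrate over $t$. Arranging both spectra in nondecreasing order does not increase the distance between them, so $\|\hat\Lambda\|\le C\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bond} Bondarenko, N.P. Stability of the inverse Sturm-Liouville problem on a graph with a cycle, arXiv:2509.02104.

\bibitem{Bond-q} Bondarenko, N.P. Quasiperiodic inverse Sturm-Liouville problem, arXiv:2507.20864.

\bibitem{Bond-t} Bondarenko, N.P. Stability of the inverse Sturm-Liouville problem on a quantum tree, arXiv:2510.01920.

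\bibitem{But} Buterin, S. On the uniform stability of recovering sine-type functions with asymptotically separated zeros, arXiv:2110.00526.

\bibitem{CB} Chitorkin, E.E.; Bondarenko, N.P. Uniform stability of the inverse Sturm-Liouville problem on a star-shaped graph, arXiv:2601.10652.

\bibitem{Hry} Hryniv, R.O. Analyticity and uniform stability of the inverse singular Sturm-Liouville spectral problem, arXiv:1101.5426.

\bibitem{Kuz} Kuznetsova, M. Uniform stability of recovering the Sturm-Liouville operator on a star-graph, arXiv:2606.09405.

\bibitem{LP} Law, C.-K.; Pivovarchik, V. Characteristic functions of quantum graphs, J. Phys. A 42 (2009), 035302.

\bibitem{Mar} Marchenko, V.A. Sturm-Liouville Operators and Applications, Birkh\"auser, Basel (1986).

\bibitem{MO} Marchenko, V.A.; Ostrovskii, I.V. Approximation of periodic by finite-zone potentials, Selecta Math. Soviet. 6 (1987), 101--136.

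\bibitem{PS} Paul, P.; Sutherland, B. Bandgap extremization: some exact results, arXiv:math-ph/0112047.

\bibitem{PT} P\"oschel, J.; Trubowitz, E. Inverse Spectral Theory, Academic Press, Boston (1987).

\bibitem{SS} Savchuk, A.M.; Shkalikov, A.A. Inverse problems for Sturm-Liouville operators with potentials in Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010), 270--285.

\bibitem{Sim} Simon, B. A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{Stan} Stankevich, I.V. An inverse problem of spectral analysis for Hill's equation, Soviet Math. Dokl. 11 (1970), 582--586.

\bibitem{WW} Whittaker, E.T.; Watson, G.N. A Course of Modern Analysis, 4th ed., Cambridge University Press (1927).

\bibitem{Yur05} Yurko, V. Inverse spectral problems for Sturm-Liouville operators on graphs, Inverse Problems 21 (2005), 1075--1086.

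\bibitem{Yur08} Yurko, V. Inverse problems for Sturm-Liouville operators on graphs with a cycle, Oper. Matrices 2 (2008), 543--553.

\bibitem{Yur09} Yurko, V. Inverse problems for Sturm-Liouville operators on bush-type graphs, Inverse Problems 25 (2009), 105008.

\end{thebibliography}

\end{document}
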